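\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}

\title{The Kac Conjecture for Split Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Kac conjecture for every split Lie algebra of characteristic $0$ in which no anisotropic root has all its positive multiples among the roots. Neither an invariant form nor local nilpotency is assumed. We also recover the form: each component of the anisotropic roots gives an ideal which, modulo the radical of an invariant form, is the centreless core of a locally extended affine Lie algebra. As applications we answer two problems of Neeb and characterize the locally finite split simple Lie algebras. Examples show that natural weakenings of the hypotheses fail.
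\end{abstract}

\maketitle

\section*{Introduction}

Extended affine Lie algebras go back to H\o egh-Krohn and Torresani [HT]. Their structure theory rests on the Kac conjecture, which says that the form induced on the span of the roots is positive semidefinite after scaling. It was proved over $\mathbb C$ by Allison, Azam, Berman, Gao and Pianzola [A-P]. Morita and Yoshii [MY1, Thm 3.10] proved it for locally extended affine Lie algebras (LEALAs), over any field of characteristic $0$ and with a Cartan subalgebra of any dimension. They also classified the LEALAs of nullity $0$, and later the tame ones of null rank $1$ [MY2].

Other versions allow a toral subalgebra in place of the Cartan subalgebra [AKY], [Yo]. The most general one we know is Neher's theory of invariant affine reflection algebras [N]. All of them keep two assumptions: there is a nondegenerate invariant form, and the anisotropic root vectors act locally nilpotently. Without a form, Neeb [Ne1] showed that two integrable roots generate essentially a Kac-Moody algebra, and that the derived algebra is locally finite if all nonzero roots are integrable.

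Our purpose is to remove both assumptions. Let $L=\bigoplus L_\xi$ be a split Lie algebra, and call a root $\xi$ anisotropic if it does not vanish on $[L_\xi,L_{-\xi}]$. We assume only that \emph{each anisotropic root has a positive multiple which is not a root}. We show that the anisotropic roots then fall into locally extended affine root systems. The conjecture also holds for the isotropic roots, in the following form-free sense. For any roots $\xi_1,\dots,\xi_n$ and any $s_i\in[L_{\xi_i},L_{-\xi_i}]$ with $\xi_i(s_i)\in\{0,2\}$, the determinant of $(\xi_j(s_i))$ is a non-negative integer (Theorem \ref{kac}). When $L$ has a nondegenerate form, this contains the theorem of Morita and Yoshii, and their nilpotency axiom becomes a consequence.

The main step is the construction of an invariant form on a large ideal of $L$ (Theorem \ref{form}). Modulo its radical, this ideal is the centreless core of a LEALA. The closest earlier result is Yoshii's theorem that a Lie torus has an invariant form [Y], which uses structurable tori (see [NY] for Jordan tori). Our proof uses no classification, and does not assume in advance that the algebra is root-graded.

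It follows that a simple split Lie algebra satisfies our hypothesis if and only if it is locally finite. For algebras generated by $H$ and a connected set of all integrable roots, we show that the hypothesis is equivalent to Neeb's condition (2-Aff). This gives affirmative answers to two problems posed in [Ne2], to which we know of no earlier solution (\S\ref{neeb}).

We then give examples marking the limits of the theorem. In the last section we show that Neher's nilpotency axiom can also be replaced by our hypothesis.

\section{Definition of a ray-free Lie algebra}

The base field $F$ has characteristic $0$. A \emph{split Lie algebra} is a Lie algebra $L$ with an abelian subalgebra $H$ such that $L=\bigoplus_{\xi\in H^*}L_\xi$, where $L_\xi$ is the $\xi$-weight space of $H$, and
\begin{itemize}
\item[(A1)] $L_0=H$.
\end{itemize}
Put $R=\{\xi\mid L_\xi\ne0\}$, $H_\xi=[L_\xi,L_{-\xi}]\subset H$ and
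\[ R^\times=\{\xi\in R\mid \xi(H_\xi)\neq0\}. \]
Then $R^\times=-R^\times$. Its elements are called \emph{anisotropic}, and the other roots \emph{isotropic}.

A LEALA in the sense of [MY1] satisfies four more axioms:
\begin{itemize}
\item[(A2)] $L$ has a nondegenerate symmetric invariant form;
\item[(A3)] each root $\xi$ is represented through this form by some $t_\xi\in H$;
\item[(A4)] $\ad x$ is locally nilpotent for $x\in L_\alpha$, $\alpha\in R^\times$;
\item[(A5)] $R^\times$ is not a union of two nonempty orthogonal subsets.
\end{itemize}
Under (A1)--(A3) one has $H_\xi=Ft_\xi$, so our $R^\times$ is the usual one. The \emph{core} of a LEALA is the subalgebra generated by the $L_\alpha$, $\alpha\in R^\times$. The LEALA is \emph{tame} if the core contains its own centralizer.

\begin{definition}
A split Lie algebra is \emph{ray-free} if for each $\alpha\in R^\times$ there is an integer $k>0$ with $k\alpha\notin R$.
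\end{definition}

In a Lie algebra we often write $xy$ for $[x,y]$, $xyz$ for $[x,[y,z]]$, and so on. We denote by $V(\lambda)$ the simple $sl_2$-module of dimension $\lambda+1$. Recall that a weight module on which $e$ and $f$ act locally nilpotently is a direct sum of such modules. The next lemma is the standard argument for integrable roots (cf. [Ne1], [Stu]).

\begin{lemma}\label{basic}
If $L$ is ray-free or satisfies {\rm(A4)}, then $\dim L_\alpha=1$ and $2\alpha\notin R$ for all $\alpha\in R^\times$. In particular, {\rm(A4)} implies that $L$ is ray-free.
\end{lemma}

\begin{proof}
Choose an $sl_2$-triple $(e,h,f)\in L_\alpha\times H\times L_{-\alpha}$. Under (A4) let $M=\bigoplus_{j\in\Z}L_{j\alpha}$. In the ray-free case let $M=\bigoplus_{-l\le j\le k}L_{j\alpha}$, where $k,l\ge2$ and $k\alpha,-l\alpha\notin R$. In both cases $M$ is a sum of modules $V(\lambda)$. Hence $L_\alpha=[e,H]=Fe$ and $L_{2\alpha}=[e,L_\alpha]=0$.
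\end{proof}

From now until the end of \S\ref{seckac}, $L$ is ray-free unless stated otherwise. For $\alpha\in R^\times$, let $h_\alpha$ be the element of $H_\alpha$ with $\alpha(h_\alpha)=2$. Choose $e_\alpha\in L_\alpha$ so that $[e_\alpha,e_{-\alpha}]=h_\alpha$, and put $\sigma_\alpha\xi=\xi-\xi(h_\alpha)\alpha$.

\section{Root systems}

Let $\alpha,\beta\in R^\times$, and define $a(\alpha,\beta)\in F$ by $e_{-\alpha}e_\alpha e_\beta=a(\alpha,\beta)e_\beta$. The \emph{type} of the pair $(\alpha,\beta)$ is
\[ (m,n,a,b)=\big(\beta(h_\alpha),\ \alpha(h_\beta),\ a(\alpha,\beta),\ a(\beta,\alpha)\big). \]
In this section $e=e_\alpha$, $f=e_{-\alpha}$, $x=e_\beta$ and $y=e_{-\beta}$.

\begin{lemma}\label{sym}
We have $a(-\alpha,-\beta)=a$ and $an=bm$. The pair $(-\alpha,\beta)$ has type $(-m,-n,a+m,b+n)$.
\end{lemma}

\begin{proof}
Let $a'=a(-\alpha,-\beta)$ and $b'=a(-\beta,-\alpha)$, and put $A=a-a'$, $B=b-b'$. We have
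\[ [ex,y]=be,\qquad [x,ey]=-(n+b)e,\qquad fey=(a'+m)y. \]
Now $[ex,ey]\in L_{2\alpha}=0$. Applying $f$ gives $-a(n+b)+(a'+m)b=0$, that is, $bm-an=Ab$. Exchanging $\alpha$ and $\beta$ gives $an-bm=Ba$, so $Ab+Ba=0$. Changing the signs of both roots gives $Ab'+Ba'=0$. Subtracting, we get $AB=0$.

Next,
\begin{equation}\label{first}
[ex,fy]=f[ex,y]-[fex,y]=-(ah_\beta+bh_\alpha).
\end{equation}
Changing both signs gives $[fy,ex]=a'h_\beta+b'h_\alpha$. Thus $Ah_\beta+Bh_\alpha=0$, and so $A=B=0$. The last statement follows from $efx=(a+m)x$ and $a(\beta,-\alpha)=a(-\beta,\alpha)$.
\end{proof}

Put $a_j=a-j(m+j+1)$ and $q_j=a+jan+j^2b$.

\begin{lemma}\label{string}
Let $j\ge1$ and $a_1\cdots a_{j-1}q_j\ne0$. Then $\gamma=\beta+j\alpha$ is anisotropic, $h_\gamma=(ah_\beta+jbh_\alpha)/q_j$, and $(\alpha,\gamma)$ has type
\[ \big(m+2j,\ (m+2j)b/q_j,\ a_j,\ a_jb/q_j\big). \]
\end{lemma}

\begin{proof}
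Let $x_j=e^jx$ and $y_j=f^jy$. Then $fx_{j+1}=a_jx_j$. Write $[x_{j+1},y_j]=b_je$, so that $b_0=b$. Applying $f$ to $[x_{j+1},y_{j-1}]\in L_{2\alpha}=0$ gives $b_j=-a_jb_{j-1}$. Also $[x_{j+1},y_{j+1}]=-b_jh_\alpha-a_j[x_j,y_j]$. By \eqref{first} and induction,
\[ b_j=(-1)^ja_1\cdots a_jb,\qquad [x_j,y_j]=(-1)^ja_1\cdots a_{j-1}(ah_\beta+jbh_\alpha). \]
Since $an=bm$, we have $\gamma(ah_\beta+jbh_\alpha)=2q_j$. All the assertions follow.
\end{proof}

Call the pair \emph{top} if $a=b=0$, \emph{bottom} if $a+m=b+n=0$, and \emph{inner} if it is neither. Replacing $\alpha$ by $-\alpha$ exchanges top and bottom. The first step of the next proof is the argument of [MY1, Lem.~2.2].

\begin{lemma}\label{list}
{\rm(1)} An inner pair has $m=n$, $a=b$ and
\[ (m,a)\in\{(0,2),\ (1,3),\ (2,4),\ (-1,4),\ (-2,6)\}. \]
{\rm(2)} For a bottom pair, $(m,n)$ is $(0,0)$, $(-2,-2)$, $(-k,-1)$ or $(-1,-k)$, with $k\in\{1,2,3,4\}$.
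\end{lemma}

\begin{proof}
(1) Since the pair is not bottom, one of $\pm(\beta-\alpha)$ is a root. Its root space commutes with $L_{\pm(\beta+\alpha)}$, because $\pm2\alpha,\pm2\beta\notin R$. So $\beta-\alpha$ vanishes on the element \eqref{first}, which means that $a=b$. The same argument for $-\alpha$ gives $a+m=b+n$. Hence $m=n$, $a\neq0$ and $a+m\ne0$.

Suppose $m\ne-2$. Then $q_1=a(m+2)\ne0$, and the type of $(\alpha,\beta+\alpha)$ begins with $(m+2,1,a_1)$. This pair is not bottom, since $a_1+m+2=a$. So either $a_1=0$, or it is inner and $m+2=1$. We have shown that $m\in\{-1,-2\}$ or $a=m+2$. Replacing $\alpha$ by $-\alpha$, we find that $m\in\{1,2\}$ or $a+m=2-m$. Together these give the list.

(2) Here $a=-m$ and $b=-n$, and we may assume $(m,n)\neq(0,0)$. We have $a_1=-2m-2$ and $q_1=-(m+n+mn)$.

Suppose $q_1\ne0$. If $m\notin\{0,-1\}$, then $(\alpha,\beta+\alpha)$ is inner. By (1) we get $m\in\{-2,-3,-4\}$ and $b=q_1$, whence $n=-1$. The same holds with $m$ and $n$ exchanged. It remains to exclude $(m,n)=(0,-1)$, and by symmetry $(-1,0)$. In that case $(\alpha,\beta+\alpha)$ has type $(2,2,-2,-2)$. This is a bottom pair with $q_1\ne0$, contrary to what was just proved.

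Suppose $q_1=0$. Then $(m+1)(n+1)=1$, $m,n\notin\{0,-1\}$ and $q_2=-n(m+3)$. Exchanging $\alpha$ and $\beta$ if necessary, we may assume $m\ne-3$. So Lemma \ref{string} applies with $j=2$. The pair $(\alpha,\beta+2\alpha)$ has first entry $m+4$ and third entry $-3m-6$, and it is not bottom. If $m\neq-2$ it is inner, and (1) forces $m=-3$. Hence $m=-2$ and $n=-2$.
\end{proof}

Put $\lambda(\alpha,\beta)=|m|+2$ for an inner pair, and $\lambda(\alpha,\beta)=|m|$ otherwise.

\begin{proposition}\label{pair}
Let $\alpha,\beta\in R^\times$ and $\lambda=\lambda(\alpha,\beta)$.
\begin{enumerate}
\item $m$ and $n$ are integers with $0\le mn\le4$, and $m=0$ if and only if $n=0$.
\item $4a=(\lambda-m)(\lambda+m+2)$.
\item Every $\gamma\in\beta+\Z\alpha$ with $0<|\gamma(h_\alpha)|\le\lambda$ is anisotropic.
\item $\sigma_\alpha\beta\in R^\times$ and $h_{\sigma_\alpha\beta}=h_\beta-nh_\alpha$.
\end{enumerate}
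\end{proposition}

\begin{proof}
Parts (1) and (2) are read off from Lemma \ref{list}. For (3), replacing $\alpha$ by $-\alpha$ if necessary, let $\gamma=\beta+j\alpha$ with $j\ge1$. By (2), $4a_i=(\lambda-m-2i)(\lambda+m+2i+2)\ne0$ for $0\le i<j$. The pair is then inner or bottom, and accordingly
\[ q_j=a(1+jm+j^2)\qquad\text{or}\qquad q_j=\lambda+jn(\lambda-j). \]
By Lemma \ref{list}, $q_j$ can vanish only if $m+2j=0$. So Lemma \ref{string} applies. For (4), we may assume $m<0$ and take $j=-m$, for which $q_j=a$.
\end{proof}

The relation $\beta(h_\alpha)\ne0$ is thus symmetric on $R^\times$. The connected components of this relation are called the \emph{components} of $R^\times$. Given a component $X$, put
\[ V=\operatorname{span}_\Q X,\qquad \fh=\operatorname{span}_F\{h_\alpha\mid\alpha\in X\},\qquad \bar\xi=\xi|_\fh\quad(\xi\in H^*). \]
The finiteness argument below is that of [A-P] and [MY1, Prop.~3.7]; see also [LN].

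\begin{proposition}\label{psd}
There is a positive semidefinite $\Q$-valued form on $V$, unique up to a positive scalar, with $(\alpha,\alpha)>0$ and $\beta(h_\alpha)=2(\beta,\alpha)/(\alpha,\alpha)$ for $\alpha,\beta\in X$. Its radical is $V^0=\{v\in V\mid\bar v=0\}$, and $\bar X$ meets each finite-dimensional subspace of $\bar V$ in a finite set.
\end{proposition}

\begin{proof}
A finite-dimensional subspace $U$ of $\bar V$ is separated by finitely many $h_\alpha$, and each of them takes finitely many values on $X$. So $\bar X\cap U$ is finite.

Fix $\alpha_0\in X$. Let $Y\ni\alpha_0$ be a finite connected subset of $X$, and let $U$ be the span of $\bar Y$. The reflections $\sigma_\alpha$, $\alpha\in Y$, permute the finite spanning set $\bar X\cap U$. Hence they preserve a positive definite form on $U$. This form satisfies $2(u,\bar\alpha)=u(h_\alpha)(\bar\alpha,\bar\alpha)$ for $u\in U$ and $\alpha\in Y$. As $Y$ is connected, these equations and the condition $(\bar\alpha_0,\bar\alpha_0)=2$ determine the form. So the forms for the various $Y$ glue to a positive definite form on $\bar V$, which we pull back to $V$.
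\end{proof}

\section{Brackets of root strings}

We now bring in the isotropic roots. Fix $\alpha\in R^\times$, and let $\fs$ be spanned by $e=e_\alpha$, $h=h_\alpha$ and $f=e_{-\alpha}$. Let $\kappa$ be the invariant form on $\fs$ with $\kappa(e,f)=1$ and $\kappa(h,h)=2$. From now on we extend each element of $H^*$ to $L$ by letting it vanish on $L_\xi$ for $\xi\ne0$. Let $\pi:L\to\fs$ be the projection along $(H\cap\ker\alpha)\oplus\bigoplus_{\xi\ne0,\pm\alpha}L_\xi$. It is $\fs$-equivariant, because $\pm2\alpha\notin R$.

Fix $\gamma\in H^*$ with $\gamma(h)=0$. For $k\in F$ put
\[ \gamma_k=\gamma+\tfrac k2\alpha,\qquad M_k=L_{\gamma_k},\qquad M'_{-k}=L_{-\gamma_k}. \]
Let $M=\bigoplus M_k$ and $M'=\bigoplus M'_k$. For $u\in M$ and $v\in M'$ put
\[ P(u,v)=\pi[u,v],\qquad z(u,v)=\gamma([u,v]),\qquad p(u,v)=\alpha([u,v])=\kappa(h,P(u,v)). \]
Then $P$ is equivariant, $z$ is invariant, and
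\begin{equation}\label{zp}
\gamma_k([u,v])=z(u,v)+\tfrac k2\,p(u,v)\qquad(u\in M_k,\ v\in M'_{-k}).
\end{equation}
Let $\tilde M$ and $\tilde M'$ be the quotients of $M$ and $M'$ by the common left and right kernels of $P$ and $z$.

\begin{lemma}
$\tilde M$ and $\tilde M'$ are direct sums of modules $V(\lambda)$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{-4,\dots,4\}$. If $k\notin\Sigma$, then $\gamma_k\notin R^\times$, so $p=-2z/k$ on $M_k\times M'_{-k}$. Suppose $k,k+2,k+4\notin\Sigma$, and let $u\in M_k$, $v\in M'_{-k-4}$. Then $[u,v]\in L_{-2\alpha}=0$. Applying $e^2$ and then $\alpha$ gives
\[ z(e^2u,v)\Big(\frac1{k+4}-\frac2{k+2}+\frac1k\Big)=0. \]
The second factor is nonzero, so $z(e^2u,M')=0$. The analogous statement holds for $f$. Therefore $M$ modulo the kernel of $z$ is a sum of modules $V(\lambda)$ with $\lambda\le8$.

It follows that $z$ and $p$ vanish on $M_k\times M'$ for all but finitely many $k$. So does $P$, since $P(u,v)$ is determined by $p(u,v)$, $p(eu,v)+p(u,ev)$ and $p(fu,v)+p(u,fv)$. Thus $\tilde M$ has finitely many weights, and so has $\tilde M'$ by symmetry.
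\end{proof}

\begin{proposition}\label{local}
Let $U\cong V(\lambda)$ and $U'\cong V(\lambda')$ be submodules of $\tilde M$ and $\tilde M'$ with $P(U,U')\ne0$. Then either $\{\lambda,\lambda'\}=\{0,2\}$, or $\lambda=\lambda'\ge1$ and $\gamma_k\in R^\times$ for every nonzero weight $k$ of $U$.
\end{proposition}

\begin{proof}
By the Clebsch-Gordan rule, $\lambda=\lambda'\ge1$ or $|\lambda-\lambda'|=2$. Suppose that $\gamma_k\in R^\times$, where $k$ is a weight of both $U$ and $U'$. By Lemma \ref{sym}, $fe$ acts on $L_{\gamma_k}$ and $ef$ acts on $L_{-\gamma_k}$ by the same scalar $a(\alpha,\gamma_k)$. Proposition \ref{pair}(2) then gives $\lambda=\lambda'=\lambda(\alpha,\gamma_k)$, and Proposition \ref{pair}(3) gives the conclusion. So, if $\{\lambda,\lambda'\}\ne\{0,2\}$, it suffices to find one such $k$.

\emph{Case 1: $\lambda'=\lambda+2$ and $\lambda\ge1$} (or the symmetric case). Here $z(U,U')=0$. Let $u$ be a highest vector of $U$ and $v$ a lowest vector of $U'$. Since $u\otimes v$ generates $U\otimes U'$, the element $P(u,v)$ is a nonzero multiple of $f$. Hence $p(u,ev)\ne0$, and $\gamma_\lambda\in R^\times$ by \eqref{zp}.

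\emph{Case 2: $\lambda=\lambda'\ge2$.} Whenever $\lambda=\lambda'\geq1$, the equivariant maps $U\otimes U'\to\fs$ form a line. So there is a nonzero invariant pairing $C$ on $U\times U'$ with
\begin{equation}\label{C}
\kappa(s,P(u,v))=C(su,v)\qquad(s\in\fs).
\end{equation}
Also $z=cC$ for some $c\in F$. The right side of \eqref{zp} is then $(c+k^2/2)C(u,v)$. As $\lambda\ge2$, this is nonzero for some weight $k$.

\emph{Case 3: $\lambda=\lambda'=1$.} Suppose that $\xi=\gamma_1$ is isotropic. Let $x\in L_\xi$ and $y\in L_{-\xi}$ represent vectors of $U$ and $U'$, scaled so that $t=[x,y]$ has $\alpha(t)=1$. We have $\xi(t)=0$. The vectors $ex$, $fy$ and $r=efy$ lie in the kernels. So $[ex,y]=[x,fy]=0$ and $[x,r]\equiv0$, where $\equiv$ is congruence in $H$ modulo $\ker\alpha\cap\ker\xi$.

Put $x'=[x,f]$, $y'=[y,e]$ and $w=[y,y']$. The Jacobi identity gives in turn
\begin{gather*}
[x,y']=e,\qquad [x',y]=-f,\qquad [f,y']=-y-r,\qquad [x',y']\equiv h-t,\\
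[x,w]=2y',\qquad [x',w]=2y+r,\qquad [[x,x'],w]\equiv4t-2h.
\end{gather*}
The weight $\beta=2\xi-\alpha$ of $[x,x']$ takes the value $-4$ on the last element. So $\beta\in R^\times$, and $w$ spans $L_{-\beta}$. Since $\beta(h)=0$, we have $\alpha(h_\beta)=0$ and $\xi(h_\beta)=1$.

Now $[x,[y,w]]=3w\ne0$, where $x$ and $[y,w]$ have weights $1$ and $-3$ for $h_\beta$. So for the root $\beta$ in place of $\alpha$, there is a pair of simple modules as in the statement, having the weights $1$ and $-3$ respectively. This pair falls under Case 1 or 2. Hence $\xi\in R^\times$, a contradiction.
\end{proof}

\begin{corollary}\label{cor}
Let $\alpha\in R^\times$, with $e,h,f$ as above.
\begin{enumerate}
\item If $\xi\notin R^\times$ and $\xi(h)\ne0$, then $\alpha(H_\xi)=0$.
\item Let $u\in L_\xi$ and $v\in L_\eta$, where $\xi+\eta=-\alpha$ and $\xi(h)\eta(h)\ne0$. If $[u,v]=cf$, then $\alpha([v,eu])=\eta(h)c$.
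\item Let $w\in L_\delta$ and $w'\in L_{-\delta}$, where $\delta(h)=0$. If $\alpha$ vanishes on $[w,[e,L]]$ and on $[[e,L],w']$, then $\alpha([w,w'])=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate from Proposition \ref{local}. The proposition also shows that \eqref{C} holds, for a suitable invariant $C$, on the sums of all the nontrivial simple submodules of $\tilde M$ and $\tilde M'$.

In (2), the images of $u$ and $v$ lie in these sums. So $c=C(eu,v)$ and $p(eu,v)=(\xi(h)+2)c=-\eta(h)c$.

In (3), choose $w_+\in eM_{-2}$ and $w'_+\in eM'_{-2}$ such that $w-w_+$ and $w'-w'_+$ have $\fs$-invariant images. Then $p(w-w_+,w'-w'_+)=0$. Also $p(w_+,w'_+)=C(hw_+,w'_+)=0$, and $p(w_+,w')=p(w,w'_+)=0$ by hypothesis. Hence $p(w,w')=0$.
\end{proof}

\section{Graded Jordan algebras}

Let $J$ be a unital Jordan algebra, with product $x\cdot y=T_xy$. Put $U_x=2T_x^2-T_{x^2}$ and $V_{x,y}=T_{x\cdot y}+[T_x,T_y]$. We use the following standard facts [J, Ch.~I].
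\begin{itemize}
\item $[T_x,T_y]$ is a derivation.
\item $x$ is invertible, with inverse $y$, when $x\cdot y=1$ and $x^2\cdot y=x$.
\item $U_xy$ is invertible if and only if $x$ and $y$ are.
\item $(U_yz)^2=U_yU_zy^2$ and $U_xV_{y,x}=V_{x,y}U_x$.
\item $U_zV_{x,y}U_z^{-1}=V_{U_zx,\,U_z^{-1}y}$ for invertible $z$.
\item (Macdonald) An identity in three variables, of degree at most $1$ in one of them, holds in all Jordan algebras if it holds in the special ones.
\end{itemize}

\begin{lemma}\label{jordan}
Let $J=\bigoplus J^\delta$ be graded by an abelian group. Suppose that $J^\delta$ is spanned by one invertible element whenever $J^\delta\cdot J^{-\delta}\ne0$. Then $[T_x,T_y]z=0$ for all homogeneous $x,y,z$ whose degrees add up to $0$.
\end{lemma}

\begin{proof}
Note that $J^0=F1$, and that a homogeneous invertible element spans its homogeneous component.

We first show that if $y,z$ are homogeneous and $w=y\cdot z$ is invertible, then $y$ and $z$ are invertible. Suppose not. Then $s=U_yz^2$ and $s'=U_zy^2$ are not invertible. They have the same degree as $w^2$, so they vanish. Put $u=U_yz$. The identities
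\[ 2u\cdot z=4w^2-s-s',\qquad 2[T_w,T_u]=[T_{s'},T_y] \]
hold by Macdonald's theorem; for the second, note that $[yz+zy,yzy]=[zy^2z,y]$ in an associative algebra. Hence $u\cdot z=2w^2$, and $T_u$ commutes with $T_w$. Also $u^2=U_ys'=0$. So the linearized Jordan identity $2[T_{u\cdot z},T_u]+[T_{u^2},T_z]=0$ shows that $T_u$ commutes with $T_{w^2}$. Thus $T_u$ commutes with $U_w$, and
\[ u\cdot U_w^{-1}z=U_w^{-1}(2w^2)=2. \]
By hypothesis $u$ is invertible. Hence so are $y$ and $z$, a contradiction.

Now let $x,y,z$ be as in the statement, and suppose that the scalar $c=[T_x,T_y]z$ is nonzero. Then $x\cdot(y\cdot z)$ or $y\cdot(x\cdot z)$ is a nonzero scalar, so $x,y,z$ are all invertible. Write $x\cdot y=rz^{-1}$ with $r\in F$. Then
\[ V_{x,y}z^n=(r+nc)z^{n-1}\qquad(n\in\Z). \]
We have $V_{U_xy,\,x^{-1}}=U_xV_{y,x}U_x^{-1}=V_{x,y}$. The substitution $(x,y)\mapsto(U_xy,x^{-1})$ changes the degrees by $(-\deg z,\deg z)$. After two substitutions we reach invertible elements with the degrees of $U_z^{-1}x$ and $U_zy$. Therefore $U_z^{-1}V_{x,y}U_z=\nu V_{x,y}$ for some $\nu\in F$. This means that $r+(n+2)c=\nu(r+nc)$ for all $n$. Hence $\nu=1$ and $c=0$, a contradiction.
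\end{proof}

\section{The invariant form}

Fix a component $X$, with the form of Proposition \ref{psd}, and put $t_\alpha=\frac12(\alpha,\alpha)h_\alpha$ for $\alpha\in X$. Let $L_{\bar\xi}$ be the sum of the $L_\zeta$ with $\bar\zeta=\bar\xi$, and put
\[ N=\bigoplus_{\bar\xi\ne0}L_{\bar\xi},\qquad S_{\bar0}=\sum_{\bar\xi\ne0}[L_{\bar\xi},L_{-\bar\xi}],\qquad S=N\oplus S_{\bar0}. \]
Since $[L_{\bar0},N]\subset N$, the space $S$ is an ideal of $L$. It is generated by $N$ as a Lie algebra.

Define a symmetric form $\B$ on $N$ by $\B(e_\alpha,e_{-\alpha})=2/(\alpha,\alpha)$ for $\alpha\in X$, and by zero on all other pairs of root spaces. We also set $\B(N,S_{\bar0})=0$. It is enough to check each identity below on root vectors whose weights add up to $0$, and we do so without further comment.

\begin{lemma}\label{P1}
If $\bar\xi\ne0$ and $\xi\notin X$, then $\alpha(H_\xi)=0$ for all $\alpha\in X$. Consequently,
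\begin{equation}\label{eqP1}
\alpha([x,y])=\xi(t_\alpha)\B(x,y)\qquad(\alpha\in X,\ x\in L_{\bar\xi},\ y\in L_{-\bar\xi},\ \bar\xi\ne0).
\end{equation}
\end{lemma}

\begin{proof}
Such a $\xi$ lies in no other component, so $\xi\notin R^\times$. By Corollary \ref{cor}(1), it suffices to show that the nonempty set $Y=\{\alpha\in X\mid\xi(h_\alpha)\ne0\}$ spans $V$. Let $\beta\in X\setminus Y$ be non-orthogonal to some $\alpha\in Y$. By Proposition \ref{pair}(4), $\sigma_\beta\alpha\in Y$, so $\beta$ lies in the span of $Y$. Thus every element of $X$ either lies in the span of $Y$ or is orthogonal to it. Since $X$ is connected, $Y$ spans $V$.
\end{proof}

\begin{lemma}\label{P2}
Let $x,y,z\in N$ be root vectors whose weights $\xi,\eta,\zeta$ add up to $0$. Then $\B(x,yz)=\B(y,zx)=\B(z,xy)$.
\end{lemma}

\begin{proof}
Call these numbers $b_x,b_y,b_z$. The Jacobi identity and \eqref{eqP1} give $b_x\bar\xi+b_y\bar\eta+b_z\bar\zeta=0$, that is,
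\[ (b_x-b_z)\bar\xi+(b_y-b_z)\bar\eta=0. \]
This proves the lemma if $\bar\xi,\bar\eta$ are linearly independent. If none of $\xi,\eta,\zeta$ lies in $X$, the three numbers vanish. So assume that $z=e_\alpha$ with $\alpha\in X$, and that $\bar\xi,\bar\eta$ are multiples of $\bar\alpha$. Then $\xi(h_\alpha)\eta(h_\alpha)\ne0$. Corollary \ref{cor}(2) and \eqref{eqP1} give $b_y=b_z$, and hence $b_x=b_z$.
\end{proof}

\begin{lemma}\label{skew}
$\B(wx,y)+\B(x,wy)=0$ for all $w\in S_{\bar0}$ and $x,y\in N$.
\end{lemma}

\begin{proof}
Let $x\in L_{\bar\xi}$ and $y\in L_{-\bar\xi}$. Let $w=[u,v]$, where $u\in L_{\bar\eta}$, $v\in L_{-\bar\eta}$ and $\bar\eta\ne0$. We may assume that $\bar\xi\in\bar X$, since otherwise both terms vanish. By \eqref{eqP1},
\begin{equation}\label{def}
\alpha([w,[x,y]])=\xi(t_\alpha)\big(\B(wx,y)+\B(x,wy)\big)\qquad(\alpha\in X).
\end{equation}

\emph{Step 1: $\bar\eta\ne\pm\bar\xi$.} All the intermediate brackets lie in $N$, so Lemma \ref{P2} gives
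\[ \B(uvx-vux,y)=\B(x,vuy-uvy), \]
as required.

Exchanging $u$ and $v$ if necessary, we now assume that $\bar\eta=\bar\xi$. Put $w'=[x,y]$. By \eqref{def}, it suffices to find $\alpha\in X$ with $\xi(h_\alpha)\ne0$ and $\alpha([w,w'])=0$.

\emph{Step 2: some $\alpha\in X$ has $\bar\alpha=j\bar\xi$ for an integer $j\ge2$.} By Step 1 and \eqref{def}, $\alpha$ vanishes on the brackets of $w$ and of $w'$ with $[L_{\bar\alpha},L_{-\bar\alpha}]$. So Corollary \ref{cor}(3) gives $\alpha([w,w'])=0$.

\emph{Step 3: there is no such root.} Choose $\alpha\in X$ with $\bar\alpha=\bar\xi$, and put $e=e_\alpha$, $f=e_{-\alpha}$. Let $K_j=L_{j\bar\alpha}$ and $K=\bigoplus_{j\in\Z}K_j$. Then $\B$ vanishes on $K_j$ for $|j|\ge2$.

Let $I_+$ and $I_-$ be the ideals of $K$ generated by $K_{\ge2}$ and $K_{\le-2}$. By the Poincar\'e-Birkhoff-Witt theorem, $I_+=U(K_{<0})K_{\ge2}$. So $I_+\cap K_1\subset\sum_{j\ge1}[K_{-j},K_{j+1}]$. By Lemma \ref{P2} this space is orthogonal to $f$, and hence $e\notin I_+$. Likewise $f\notin I_-$, so $e\notin I_-$. Both ideals are $H$-stable and $L_\alpha=Fe$. Therefore $e\notin I=I_++I_-$.

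The algebra $K/I$ is $3$-graded by $\ad h_\alpha$. By Tits [T], $J=(K/I)_1$ is a Jordan algebra with unit $e$ under the product $a\cdot b=\frac12[[a,f],b]$. The map $b\mapsto\hat b=-\frac14f^2b$ is a bijection from $J$ onto $(K/I)_{-1}$. Since $fa$ acts on $J$ as $-2T_a$, and $[a,f^2b]=2f(a\cdot b)-[fa,fb]$, the element $[a,\hat b]$ acts on $J$ as $V_{a,b}$.

Grade $J$ by letting $J^\delta$ be the image of $L_{\alpha+\delta}$, for $\bar\delta=0$. We check the hypothesis of Lemma \ref{jordan}. Let $a\in J^\delta$ and $b\in J^{-\delta}$ satisfy $a\cdot b=1$. Then $V_{a,b}$ is induced by some $t\in H_{\alpha+\delta}$, and $V_{a,b}1=1$ gives $\alpha(t)=1$. By Lemma \ref{P1}, $\alpha+\delta\in X$. So $J^\delta=Fa$ and $t\in\fh$, whence $\delta(t)=0$. Therefore $a=V_{a,b}a=2a-a^2\cdot b$, and $a$ is invertible.

Now $w$ and $w'$ act on $J$ as $V_{a,b}$ and $V_{a',b'}$, for homogeneous elements whose degrees add up to $0$. By Lemma \ref{jordan},
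\[ [V_{a,b},V_{a',b'}]1=[T_a,T_b](a'\cdot b')-[T_{a'},T_{b'}](a\cdot b)=0. \]
This says that $\alpha([w,w'])e\in I$. Hence $\alpha([w,w'])=0$.
\end{proof}

\begin{theorem}\label{form}
Let $L$ be ray-free and let $X$ be a component of $R^\times$. Then $\B$ extends to a symmetric invariant form on the ideal $S$, with $\B(t_\alpha,t_\beta)=(\alpha,\beta)$ for $\alpha,\beta\in X$. Its radical $\fr$ contains every $L_\xi$ with $\bar\xi\ne0$ and $\xi\notin X$. The algebra $G=S/\fr$ is the centreless core of a tame LEALA whose system of anisotropic roots is isomorphic to $X$.
\end{theorem}

\begin{proof}
By Lemmas \ref{P2} and \ref{skew}, $\B([x,s],y)=\B(x,[s,y])$ for $x,y\in N$ and $s\in S$. Let $x\in L_{\bar\xi}$, $y\in L_{-\bar\xi}$, $u\in L_{\bar\eta}$ and $v\in L_{-\bar\eta}$, with $\bar\xi,\bar\eta\ne0$. We claim that
\begin{equation}\label{four}
\B(x,[y,[u,v]])=\B([[x,y],u],v).
\end{equation}
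Both sides change sign when $u$ and $v$ are exchanged, so we may assume $\bar\eta\ne-\bar\xi$. Then $[x,u]$ and $[y,v]$ lie in $N$. The left side equals
\[ \B(x,[[y,u],v])+\B(x,[u,[y,v]])=\B([x,[y,u]],v)+\B([[x,u],y],v), \]
which is the right side.

By \eqref{four}, the rule $\B([x,y],w)=\B(x,[y,w])$ gives a well-defined form on $S_{\bar0}$. It is symmetric, since
\[ \B([[x,y],u],v)=\B(v,[u,[y,x]])=\B([v,u],[y,x]). \]
By construction, $\ad y$ is skew on $S$ for each $y\in N$. As $N$ generates $S$, the form is invariant. The value of $\B(t_\alpha,t_\beta)$ and the statement on $\fr$ follow from the definition.

For the last assertion we use the usual double extension (cf. [Y], [N]). The radical is $H$-stable, so $G=\bigoplus_{\xi\in V}G_\xi$. Its weights lie in $X\cup V^0$, and $G_0$ is spanned by the images of the $t_\alpha$. Since $\B$ is nondegenerate on $G_0$, the map $\alpha\mapsto t_\alpha$ extends to a linear map $V\to G_0$, $\xi\mapsto t_\xi$, with kernel $V^0$.

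Choose a complement of $V^0$ in $V$ spanned by elements of $X$, and let $\xi\mapsto\xi^0$ be the projection onto $V^0$. Put $Z=F\otimes_\Q V^0$, $D=Z^*$ and $E=G\oplus Z\oplus D$. Let $Z$ be central and $D$ abelian, and set
\[ [x,y]_E=[x,y]+\B(x,y)\xi^0,\qquad [d,x]_E=d(\xi^0)x\qquad(x\in G_\xi,\ y\in G,\ d\in D). \]
The elements of $D$ are skew derivations of $G$ of degree $0$, so $E$ is a Lie algebra. The form $\B$ on $G$ and the pairing of $Z$ with $D$ give a nondegenerate invariant form on $E$.

The subalgebra $G_0\oplus Z\oplus D$ acts on $G_\xi$ by the weight represented by $t_\xi+\xi^0$. The map $\xi\mapsto t_\xi+\xi^0$ is an injective isometry on $V$. So (A1)--(A3) and (A5) hold, and the anisotropic roots form a copy of $X$. Axiom (A4) holds because $|\xi(h_\alpha)|\le4$ on the weights of $G$.

The core contains $t_\alpha+\alpha^0$ for all $\alpha\in X$. By the choice of the complement, it is therefore $G\oplus Z$. This ideal is perfect, so its centralizer is its orthogonal space, which is $Z$.
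\end{proof}

\section{Kac conjecture}\label{seckac}

For roots $\xi$ and $\eta$, write $\xi\to\eta$ if $\eta(H_\xi)\ne0$. In a LEALA this means $(\xi,\eta)\ne0$, but in general the relation is not symmetric. The following result replaces the statement that isotropic roots lie in the radical [MY1, Prop.~3.4].

\begin{proposition}\label{cycle}
Every closed path $\xi_1\to\xi_2\to\dots\to\xi_n\to\xi_1$ lies in a single component of $R^\times$.
\end{proposition}

\begin{proof}
Suppose that a path leaves a component $X$ through an arrow $\alpha\to\xi$. Then $\bar\xi\ne0$, so $L_{\pm\xi}\subset\fr$ by Theorem \ref{form}. If $L_{\pm\xi}\subset\fr$ and $\xi\to\eta$, then $H_\xi\subset\fr$ and $L_{\pm\eta}=[H_\xi,L_{\pm\eta}]$. This equality shows first that $L_{\pm\eta}\subset S$, and then that $L_{\pm\eta}\subset\fr$. So the path never returns to $X$.

It remains to exclude closed paths of isotropic roots. Take a shortest one. Then $n\ge2$, and there are no arrows between its vertices other than $\xi_i\to\xi_{i+1}$, with indices modulo $n$. Put $\delta=\xi_1$ and $\delta'=\xi_2$. Choose $x\in L_\delta$, $y\in L_{-\delta}$, $x'\in L_{\delta'}$ and $y'\in L_{-\delta'}$ so that $t=[x,y]$ and $t'=[x',y']$ satisfy $\delta'(t)=\xi_3(t')=1$. Put
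\[ s_+=[xx',yy']\in H_{\delta+\delta'},\qquad s_-=[xy',yx']\in H_{\delta-\delta'}. \]
If $\mu\in H^*$ vanishes on $H_\delta$, then $\ad x$ and $\ad y$ are skew for the pairing $\mu([\cdot,\cdot])$. Hence
\begin{equation}\label{heis}
\mu(s_++s_-)=-\mu([yxx',y'])+\mu([xyx',y'])=\delta'(t)\mu(t').
\end{equation}

Suppose $n\ge3$. Taking $\mu=\xi_3$, we get $\zeta\to\xi_3$ for $\zeta=\delta+\delta'$ or $\zeta=\delta-\delta'$. Also $\xi_n\to\zeta$, since $\delta(H_{\xi_n})\ne0=\delta'(H_{\xi_n})$. This gives a shorter closed path through $\xi_3$. By the first paragraph all its vertices are isotropic, a contradiction.

Suppose $n=2$. Taking $\mu=\delta$ gives $\delta(s_++s_-)=1$. Exchanging $(x,y)$ with $(x',y')$ fixes $s_+$ and changes the sign of $s_-$, so $\delta'(s_+-s_-)=1$. Thus
\[ (\delta+\delta')(s_+)+(\delta-\delta')(s_-)=2, \]
and $\alpha=\delta\pm\delta'$ is anisotropic for one choice of sign. Now $\alpha(t)\ne0$ and $\alpha(t')\ne0$. By Corollary \ref{cor}(1), $\delta(h_\alpha)=\delta'(h_\alpha)=0$. This contradicts $\alpha(h_\alpha)=2$.
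\end{proof}

\begin{theorem}\label{kac}
Let $L$ be a ray-free split Lie algebra.
\begin{enumerate}
\item Each component $X$ of $R^\times$ is a reduced locally extended affine root system with coroots $h_\alpha$. That is, the $\Q$-span of $X$ has a positive semidefinite form such that, for $\alpha,\beta\in X$,
\[ (\alpha,\alpha)>0,\qquad \beta(h_\alpha)=\frac{2(\beta,\alpha)}{(\alpha,\alpha)}\in\Z,\qquad \sigma_\alpha\beta\in X,\qquad 2\alpha\notin X. \]
\item Let $\xi_1,\dots,\xi_n$ be any roots, and let $s_i\in H_{\xi_i}$ satisfy $\xi_i(s_i)\in\{0,2\}$. Then $\det(\xi_j(s_i))$ is a non-negative integer. It vanishes if some $\xi_i$ is isotropic.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma \ref{basic} together with Propositions \ref{pair} and \ref{psd}. In (2), a nonzero term of the determinant puts every $\xi_i$ on a closed path. So the determinant vanishes if some $\xi_i$ is isotropic. Otherwise each $s_i$ is $0$ or $h_{\xi_i}$. The matrix then has a zero row, or is an integer matrix obtained from a positive semidefinite one by scaling the rows by positive numbers.
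\end{proof}

\begin{corollary}\label{adm}
Let $L$ satisfy {\rm(A1)--(A3)}. Then {\rm(A4)} holds if and only if $L$ is ray-free. In that case the isotropic roots are orthogonal to all roots. If {\rm(A5)} also holds, a nonzero multiple of the induced form is $\Q$-valued and positive semidefinite on the $\Q$-span of $R$.
\end{corollary}

\begin{proof}
One implication is Lemma \ref{basic}. Let $L$ be ray-free. The relation $\to$ is now symmetric, so the isotropic roots are orthogonal to all roots by Proposition \ref{cycle}. Hence $\xi(h_\alpha)\in\{-4,\dots,4\}$ for all $\xi\in R$ and $\alpha\in R^\times$, and $(\ad e_\alpha)^5=0$. On a component, the induced form is a multiple of the form of Proposition \ref{psd}.
\end{proof}

\begin{corollary}
A simple split Lie algebra is ray-free if and only if it is locally finite.
\end{corollary}

\begin{proof}
Local finiteness implies (A4). Conversely, let $L$ be simple and ray-free. Since $L$ is perfect and $H\ne0$, there are a root $\xi\ne0$ and an element $0\ne t\in H_\xi$. The space $[t,L]+[[t,L],[t,L]]$ is a nonzero ideal, so $H=\sum_{\zeta(t)\ne0}H_\zeta$. As $\xi\ne0$, some $\zeta$ satisfies $\xi\to\zeta\to\xi$. Thus $\xi$ lies in a component $X$.

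By simplicity, $S=L$ and $\fr=0$. Hence $H=\fh$ and $R=X\cup\{0\}$, and the $e_\alpha$ generate $L$. By Proposition \ref{psd}, finitely many of them generate a finite-dimensional subalgebra.
\end{proof}

The infinite-dimensional algebras in this corollary are classified in [NS].

\section{Algebras generated by integrable roots}\label{neeb}

Let $L$ be any split Lie algebra. A root $\alpha$ is \emph{integrable} if there is an $sl_2$-triple $(e,h_\alpha,f)\in L_\alpha\times H\times L_{-\alpha}$ with $\ad e$ and $\ad f$ locally nilpotent. As in Lemma \ref{basic}, $\dim L_{\pm\alpha}=1$ and $2\alpha\notin R$. Moreover, if $\mu\in R$ and $\mu(h_\alpha)>0$, then $\mu-\alpha\in R$.

In this section $X$ denotes the set of integrable roots. We use the following results of [Ne1], as recalled in [Ne2, Def.~1.1, Prop.~1.3]. The set $X$ is stable under the $\sigma_\alpha$, $\alpha\in X$. For $\alpha,\beta\in X$, the numbers $\beta(h_\alpha)$ and $\alpha(h_\beta)$ are integers which are both positive, both negative or both zero.

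Following [Ne2], call $L$ \emph{coral} if $L=H+L_c$, where $L_c$ is generated by the $L_\alpha$, $\alpha\in X$. Consider the condition
\begin{equation}\tag{2-Aff}
\beta(h_\alpha)\,\alpha(h_\beta)\le4\qquad\text{for all }\alpha,\beta\in X.
\end{equation}

\begin{theorem}\label{coral}
Let $L$ be coral, with $X$ nonempty and connected. Then $L$ is ray-free if and only if {\rm(2-Aff)} holds.
\end{theorem}

\begin{proof}
One implication is Proposition \ref{pair}(1). Assume (2-Aff). The proof of Proposition \ref{psd} applies to $X$, and we use its form and notation.

Let $\xi\in R^\times$. Since $L_c=\sum_{\alpha\in X}[L_\alpha,L_c]$, we have $H_\xi\subset L_c\cap H=\fh$. So $\bar\xi\ne0$. As $\xi$ is a sum of elements of $X$, we can write
\[ \xi=\beta_1+\dots+\beta_r+\delta_1+\dots+\delta_s,\qquad \beta_i\in X,\quad \delta_j\in(X+X)\cap V^0, \]
with $r$ minimal. Then $r\ge1$. Suppose $(\beta_i,\beta_j)<0$. Either one of the two Cartan integers is $-1$, and then $\beta_i+\beta_j\in X$; or both are $-2$, and then $\beta_i+\beta_j\in V^0$. Each case contradicts minimality. So $(\beta_i,\beta_j)\ge0$ for all $i,j$.

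Let $\delta\in V^0$ and $\gamma,\gamma+\delta\in X$. For $\gamma'\in X$ we have $\sigma_{\gamma+\delta}\sigma_\gamma\gamma'=\gamma'+\gamma'(h_\gamma)\delta$, and hence $\gamma'+\Z\gamma'(h_\gamma)\delta\subset X$. Each $\delta_j$ is a difference of two elements of $X$, and $X$ is connected. So there are integers $n_j>0$ with $\beta_1+\Z n_j\delta_j\subset X$. Let $k\ge s+2$ be a common multiple of the $n_j$. Then
\[ k\xi=(k-s)\beta_1+\sum_{j=1}^s(\beta_1+k\delta_j)+k\sum_{i=2}^r\beta_i. \]
This writes $k\xi$ as a sum of elements of $X$ with pairwise non-negative products, in which $\beta_1$ occurs at least twice. Every partial sum is positive on the coroot of each of its terms. If $k\xi$ were a root, we could therefore remove the terms one at a time and reach $2\beta_1\in R$. Hence $k\xi\notin R$.
\end{proof}

Neeb asked whether the following two statements hold. See the problem at the end of [Ne2, \S1] and the one after [Ne2, Cor.~2.2].

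\begin{corollary}
Let $L$ be coral, with $X$ nonempty and connected, and assume {\rm(2-Aff)}.
\begin{enumerate}
\item $[L,L]$ has a nonzero symmetric invariant form.
\item If $L$ has a nondegenerate symmetric invariant form, then $L$ is a LEALA.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{coral}, $L$ is ray-free. For the component of $R^\times$ containing $X$, we have $L_c\subset S\subset[L,L]=L_c$. So (1) follows from Theorem \ref{form}. In (2), axiom (A3) is automatic [Ne2, Rem.~1.4], and Corollary \ref{adm} gives (A4). Then $R^\times=X$, which gives (A5).
\end{proof}

\section{Examples}

The first example shows that the class of ray-free algebras is much larger than that of LEALAs.

\begin{example}
(1) Let $L=gl_2(F)\ltimes M$, where $M$ is a Verma module of $sl_2(F)$ on which the identity matrix acts as $1$. Let $H$ consist of the diagonal matrices. Then $R^\times=\{\pm\alpha\}$, and $L$ is ray-free. But (A4) fails, and an isotropic root can take any value on $h_\alpha$.

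(2) Let $L=(sl_2(F)\otimes F[s])\oplus F\partial\oplus Fs\partial$, where $\partial=d/ds$, and let $H=Fh\oplus Fs\partial$. Let $\delta$ be the weight of $s$. Again $R^\times=\{\pm\alpha\}$ and $L$ is ray-free. Here $H_\delta=Fh$, so $\delta\to\alpha\to\alpha+\delta$, although $\delta$ and $\alpha+\delta$ are isotropic. We have $S=sl_2(F)\otimes F[s]$ and $\fr=sl_2(F)\otimes sF[s]$. As $\fr$ is not an ideal of $L$, the form of Theorem \ref{form} does not extend to an invariant form on $L$.
\end{example}

One might hope to assume only that no ray lies in $R^\times$, or that no anisotropic root $\alpha$ has $\Z\alpha\subset R$. Both hopes fail, even together.

\begin{example}
Let $\mathcal P=F[p_1,q_1,p_2,q_2]/F$ with the Poisson bracket. Let $L=Fd\ltimes\mathcal P$, where $d$ acts on polynomials of degree $k$ as $k-2$. Then $L$ is split, with $H=Fd\oplus Fp_1q_1\oplus Fp_2q_2$. Let $\epsilon_1,\epsilon_2,\delta$ be the basis of $H^*$ dual to $p_1q_1,p_2q_2,d$, with signs chosen so that $p_i$ has weight $\epsilon_i-\delta$.

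Opposite roots occur only in degrees $1$, $2$ and $3$, and one finds
\[ R^\times=\{\pm2\epsilon_i,\ \pm\epsilon_1\pm\epsilon_2,\ \pm\epsilon_i\pm\delta\}. \]
This set is finite. For each $\alpha\in R^\times$, at least one of $\pm2\alpha$ is not a root.

However, $R^\times$ has $16$ elements and rank $3$, and no reduced root system has these invariants. So Theorem \ref{kac}(1) fails. Moreover, $H_{\epsilon_i-\delta}=Fp_1q_1\oplus Fp_2q_2$. Taking $\xi_i=\epsilon_i-\delta$, $s_1=2p_1q_1+3p_2q_2$ and $s_2=3p_1q_1+2p_2q_2$, we get the determinant $-5$. So Theorem \ref{kac}(2) fails as well.
\end{example}

Nor can (A1) simply be omitted.

\begin{example}\label{sl3}
Let $L=sl_3(\mathbb C)$ with the Killing form. Let $H=\mathbb Cd$, where $d$ is diagonal and the simple roots satisfy $\alpha_1(d)=1$, $\alpha_2(d)=\sqrt{-1}$. The form is nondegenerate on $H$, and (A2)--(A5) hold. But $(\alpha_2,\alpha_2)=-(\alpha_1,\alpha_1)\ne0$, so no nonzero multiple of the induced form is positive semidefinite.
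\end{example}

\section{A note for toral subalgebras}

Neher [N] replaces (A1) by a weaker condition which excludes Example \ref{sl3}. Let $H$ be an ad-diagonalizable subalgebra of $L$, not necessarily equal to $L_0$. His axioms for an \emph{invariant affine reflection algebra} are as follows.
\begin{itemize}
\item[(IA1)] $L$ has a nondegenerate symmetric invariant form which is nondegenerate on $H$ and represents each root $\xi$ by some $t_\xi\in H$.
\item[(IA2)] For each root $\xi\ne0$ there are $x_\pm\in L_{\pm\xi}$ with $0\ne[x_+,x_-]\in H$.
\item[(IA3)] $\ad x$ is locally nilpotent for $x\in L_\alpha$ whenever $(\alpha,\alpha)\ne0$.
\end{itemize}
In this section, anisotropic means $(\alpha,\alpha)\ne0$.

\begin{proposition}
Assume {\rm(IA1)} and {\rm(IA2)}. Then {\rm(IA3)} holds if and only if each anisotropic root has a positive multiple which is not a root.
\end{proposition}

\begin{proof}
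We have $R=-R$, and the bracket in (IA2) is a nonzero multiple of $t_\xi$. So each anisotropic root has an $sl_2$-triple with $h_\alpha=2t_\alpha/(\alpha,\alpha)$. Also, if $\mu,\nu\in R$ and $(\mu,\nu)\ne0$, then $\mu+\nu$ or $\mu-\nu$ is a root; for otherwise $t_\mu$ would centralize $L_\nu$.

Under (IA3), $3\alpha$ is not a root, since $\alpha(h_{3\alpha})=2/3$ would have to be an integer.

Conversely, assume the condition on multiples. Let $\alpha$ be anisotropic, with $k\alpha\notin R$ and $k>0$. Suppose that $j\alpha\in R$ for some $j>k$. Then some $L_{i\alpha}$ with $i>k$ contains a lowest weight vector for the triple of $\alpha$. This vector generates an infinite-dimensional module, so all positive multiples of $i\alpha$ are roots, a contradiction. Thus $\bigoplus_{j\in\Z}L_{j\alpha}$ has finitely many weights. Using the triple of a root $j\alpha$, we get $2/j\in\Z$. In particular, $3\alpha,4\alpha\notin R$.

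Suppose that $\xi+n\alpha\in R$ for all large $n$. For large $n$, write $n=n_1+n_2$ with $n_1-n_2\in\{3,4\}$. The roots $\xi+n_1\alpha$ and $\xi+n_2\alpha$ are not orthogonal, and their difference is not a root. So $2\xi+n\alpha\in R$ for all large $n$. Repeating the argument, $4\xi+n\alpha\in R$ for all large $n$. Then $\gamma=\xi+n\alpha$ is anisotropic for large $n$, and $4\gamma\in R$. This contradicts the previous paragraph.

Hence for each root $\xi$ there is $n>0$ with $\xi+n\alpha\notin R$, and (IA3) follows.
\end{proof}

So the results of [N] on these algebras also hold under our hypothesis. In particular, their roots form an affine reflection system. We do not know a common generalization of this statement and Theorem \ref{kac} in which both (A1) and the form are dropped.

\end{document}
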